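\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cp}{Cap}

\title{A two-term expansion for the length of\\ largest-loop-first loop-erased random walk on $\Z^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the length of the path that remains when the loops of an $n$-step simple random walk on $\Z^4$ are erased, longest first. Shiraishi and Watanabe proved that $E(L_n)=n(\log n)^{-1/2+o(1)}$. We show that, for a constant $c_*>0$,
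\[
E(L_n)=c_*\,n(\log n)^{-1/2}\Big\{1+\frac{\log\log n}{2\log n}+O\Big(\frac1{\log n}\Big)\Big\}.
\]
The proof also gives two-term expansions for the expected number of cut times, for the non-intersection probabilities of two and of three walks, and for the expected capacity of the range.
\end{abstract}

\section{Introduction}

A random walk path can be made simple by erasing its loops, and the result depends on the order of erasure. The chronological order gives Lawler's loop-erased random walk (LERW) \cite{Lawloop}. In four dimensions it retains, on average, of order $n(\log n)^{-1/3}$ out of $n$ steps \cite{Law4d}. This paper concerns the rule under which a longest loop is always erased next (Definition \ref{def:llf}). That rule was first studied on the Sierpi\'nski gasket, see \cite{HM}. On $\Z^4$ it was taken up by Shiraishi and Watanabe \cite{SWllf}, who call the resulting path the largest-loop-first (LLF) LERW.

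Let $S$ be a simple random walk on $\Z^4$, and let $L_n$ be the length of the LLF loop-erasure of $S[0,n]$. Let $\mathcal C_n$ count the cut times, that is, the $0\le k<n$ with $S[0,k]\cap S[k+1,n]=\emptyset$. The closest earlier results are these.
\begin{itemize}
\item The main theorem of \cite{SWllf} is $E(L_n)=n(\log n)^{-1/2+o(1)}$.
\item Lawler \cite{slowly} proved that $E(\mathcal C_n)\sim c\,n(\log n)^{-1/2}$.
\item The graph distance $D_n$ and the effective resistance $R_n$ between the ends of the trace of $S[0,n]$ have means of the form $c\,n(\log n)^{-1/2}\{1+O((\log n)^{-\delta})\}$ for some $\delta>0$. This is proved in \cite{SWdist}, which refines \cite{exact}. Stable limit laws for $D_n$ and $R_n$ are obtained in \cite{AOS}.
\end{itemize}
We remove the $o(1)$ from the exponent for $L_n$ and identify the next term. Put
\[
\Lambda(n)=(\log n)^{-1/2}\Big(1+\frac{\log\log n}{2\log n}\Big).
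\]

\begin{thm}\label{main}
There is a constant $c_*\in(0,\infty)$ such that
\[
E(L_n)=c_*\,n\,\Lambda(n)\Big\{1+O\Big(\frac1{\log n}\Big)\Big\}.
\]
The same expansion, with a constant $c_{\rm cut}\in(0,c_*]$ in place of $c_*$, holds for $E(\mathcal C_n)$ and for $nP(S^1[1,n]\cap S^2[0,n]=\emptyset)$, where $S^1,S^2$ are independent simple random walks from the origin.
\end{thm}

\begin{rem}
It follows that $E(L_n)/E(\mathcal C_n)=c_*/c_{\rm cut}+O(1/\log n)$. Since $\mathcal C_n\le R_n\le D_n\le L_n$, the LLF LERW is on average only a bounded factor longer than a shortest path in the trace. Together with the concentration estimate in \cite[Section 3]{SWllf}, the theorem also gives $n^{-1}(\log n)^{1/2}L_n\to c_*$ in probability.
\end{rem}

The second term in $\Lambda$ comes from a problem about three independent walks $S^1,S^2,S^3$ started at the origin. Let
\[
I_n=\big\{S^1[1,n]\cap(S^2[0,n]\cup S^3[0,n])=\emptyset,\ 0\notin S^3[1,n]\big\},\qquad g_n=P(I_n).
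\]
Lawler \cite[Corollary 4.2.5]{Lawb} showed that $g_n\sim\pi^2/(8\log n)$, and the relative error was bounded by $O((\log n)^{-3/25})$ in \cite{SWdist}. The capacity of the range satisfies $E(\cp(S[0,n]))\sim\pi^2n/(8\log n)$, see \cite{ASS}. Our second result refines both statements.

\begin{thm}\label{main2}
We have
\[
g_n=\frac{\pi^2}{8\log n}\Big\{1+\frac{\log\log n}{\log n}+O\Big(\frac1{\log n}\Big)\Big\},
\]
and the same expansion holds for $n^{-1}E(\cp(S[0,n]))$.
\end{thm}

Corrections of relative order $\log\log n/\log n$ are expected from non-rigorous two-loop renormalization group calculations. See Duplantier \cite{Dup} for the renormalization of intersection probabilities, and Grassberger \cite{Gra} for a numerical test of such a prediction for the chronological LERW. We know of no earlier proof of such a term for the quantities above.

We now describe the proof. As in \cite{exact,SWdist,SWllf}, we compare scale $r$ with scale $2r$. Those papers estimate the loss of length when two halves of the path are joined. We study instead the probability $x_r$ that the middle step of a two-sided walk $S[-r,r]$ survives the erasure. Let $h_r$ be the probability that a new loop covering this step appears between the two scales. We prove
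\[
x_{2r}=x_r\big\{1-h_r+O((\log r)^{-2})\big\},\qquad g_{2r}=g_r\big\{1-2h_r+O((\log r)^{-2})\big\}.
\]
Thus $x_r/\sqrt{g_r}$ converges at rate $1/\log r$, and $h_r$ never has to be evaluated. An extra factor $\log\log r$ in these error terms would hide the second term of the expansion. We avoid it by showing that the LLF rule violates the first recursion only through a chain of overlapping loops of increasing length, and such a chain costs two long loops.

For Theorem \ref{main2} we start from Lawler's last-exit identity \cite[Chapters 3 and 4]{Lawb}. It expresses $1/g_r$, essentially, as the conditional mean given $I_r$ of a sum of Green's functions along $S^2$ and $S^3$. In \cite{Lawb,SWdist} this sum is replaced by its unconditional mean. We compute the bias caused by the conditioning, which is $-8\pi^{-2}\log\log r+O(1)$. The device of representing a cluster of intersections by an extremal one, used throughout, is also Lawler's.

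Two questions are left open. We do not determine whether the remainder in Theorem \ref{main} is asymptotic to a multiple of $1/\log n$. We also do not prove the corresponding expansions for $D_n$ and $R_n$.

Section 2 contains the definitions and the upper bounds on long loops. Section 3 proves the recursions and deduces Theorem \ref{main} from Theorem \ref{main2}. Section 4 proves Theorem \ref{main2}, using from Section 3 only the recursion for $g_r$.

\section{Notation and preliminaries}

\subsection{Notation}

Non-integer times are rounded down, and \emph{dyadic} means a power of two. Constants $c,C$ may change from line to line. The main scale of a statement, called $n$ or $r$, is assumed large, and $\ell$ denotes its logarithm. We write $E(U;A)=E(U\one_A)$.

Put $\bS=(S^1,S^2,S^3)$ and $\F_t=\sigma(\bS(s):s\le t)$. From now on $S$ is the two-sided walk with $S(j)=S^1(j)$ and $S(-j)=S^2(j)$ for $j\ge0$. Let $p_t(x)=P(S(t)=x)$ and $G=\sum_{t\ge0}p_t$. For $t\ge1$ and $x,y$ of the same parity,
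\begin{equation}\label{heat}
p_t(x)\le \frac C{t^2},\quad |p_t(x)-p_t(y)|\le \frac{C|x-y|}{t^{5/2}},\quad \sum_z|p_t(z-x)-p_t(z-y)|\le \frac{C|x-y|}{t^{1/2}}.
\end{equation}
Also $G(x)=2\pi^{-2}|x|^{-2}+O(|x|^{-4})$. See \cite[Chapters 2 and 4]{LL} for these facts. We use two further results.
\begin{itemize}
\item[(K1)] $g_n\asymp1/\log n$ \cite[Corollary 4.2.5]{Lawb}.
\item[(K2)] The probability that $S[0,3t]$ has no cut time in $[t,2t)$ is $O(\log\log t/\log t)$. This is a weak form of \cite[Lemma 7.7.4]{Lawb}.
\end{itemize}

\subsection{LLF loop-erasure}

\begin{dfn}\label{def:llf}
Let $\lambda$ be a finite nearest-neighbour path. Its \emph{steps} are the time intervals $[t,t+1]$. A \emph{loop} is a time interval $\alpha=[j,k]$ with $j<k$ and $\lambda(j)=\lambda(k)$, and its length is $|\alpha|=k-j$. Two loops \emph{overlap} if they share a step. Write $\alpha\prec\beta$ if $\beta$ is longer than $\alpha$, or has the same length and lies further left. The \emph{LLF loop-erasure} is obtained by deleting the steps of the $\prec$-largest loop, and repeating this on the shortened path until no loop is left.
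\end{dfn}

\begin{lem}\label{greedy}
The LLF loop-erasure deletes precisely the steps of a family $\mathcal E$ of pairwise non-overlapping loops of the original path. Every loop $\alpha\notin\mathcal E$ overlaps some $\beta\in\mathcal E$ with $\alpha\prec\beta$.
\end{lem}

\begin{proof}
Let $[j_1,k_1]$ be the first loop deleted. No other loop contains it. Hence the loops of the shortened path are exactly the original loops that do not overlap $[j_1,k_1]$, with unchanged lengths and order. By induction, each stage deletes the largest original loop that overlaps none of those already deleted. For $\alpha\notin\mathcal E$, take $\beta$ to be the first deleted loop that overlaps $\alpha$.
\end{proof}

We call the members of $\mathcal E$ the \emph{erased} loops.

\subsection{Long loops}

Let $\T$ be the tree made of three half-lines, or \emph{legs}, joined at a root $o$. Assign the position $S^a(t)$ to the vertex at distance $t$ on leg $a$. The edges then carry independent steps. A \emph{segment} $\alpha$ is a finite path in $\T$, and $|\alpha|$ is its number of edges. It is a \emph{loop} if its endpoints have the same position. By \eqref{heat}, if a conditioning leaves $m$ steps of $\alpha$ independent and uniform, then
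\begin{equation}\label{first}
\text{the conditional probability that $\alpha$ is a loop is at most }Cm^{-2}.
\end{equation}

Let $d(\alpha,\beta)$ be the number of edges lying in exactly one of $\alpha,\beta$. If $d(\alpha,\beta)=t<|\alpha|$, then $\beta$ arises from $\alpha$ by moving the two endpoints a total distance $t$. For given $\alpha$ and $t$ there are thus $O(t)$ such segments $\beta$, and $O(1)$ of them have a prescribed endpoint.

Two legs form a \emph{line}, which we identify with $\Z$, so that its segments are intervals $[j,k]$. A \emph{region} $\D$ is a set of segments on one line described by a Boolean combination of at most twenty inequalities of the form $j\le c$, $k\le c$ or $k-j\le c$. Let
\[
H(\D)=\{\D\text{ contains a loop}\},\qquad \mu(\D)=\sum_{\alpha\in\D}|\alpha|^{-2}.
\]
Let $\partial_t\D$ consist of the $\alpha\in\D$ that have an endpoint within distance $t$ of $o$, or satisfy $d(\alpha,\beta)\le t$ for some $\beta\notin\D$. If the segments of $\D$ lie within distance $m$ of $o$, then $\#\partial_t\D\le Ctm$ for $t\ge1$.

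In the next two lemmas $u=n^{1/4}$. A segment is \emph{admissible} if it has length at least $n\ell^{-300}$ and lies within distance $n\ell^{300}$ of $o$. A \emph{mark} for $\alpha$ is an event of probability $g_u$ that depends only on the steps within distance $u$ of the endpoints of $\alpha$. Given a mark, $\hat\alpha$ is the event that $\alpha$ is a loop and its mark occurs. Put
\[
\Gamma(\alpha,\beta)=|\alpha|^{-2}|\beta|^{-2}+|\alpha|^{-2}d(\alpha,\beta)^{-2}\,\one\{d(\alpha,\beta)<|\alpha|\wedge|\beta|\}.
\]

\begin{lem}\label{pairs}
Let $\mathcal P$ be a set of pairs $(\alpha,\beta)$ of admissible marked segments, with $d(\alpha,\beta)>\sqrt n$ and with no endpoint within distance $\sqrt n$ of $o$. Then
\[
\sum_{\mathcal P}P(\hat\alpha\cap\hat\beta\mid\F_u)\le C\ell^{-2}\sum_{\mathcal P}\Gamma(\alpha,\beta)+n^{-1/5}.
\]
\end{lem}

\begin{proof}
Condition on $\F_u$ and on the steps entering the two marks. This fixes $O(u)$ steps. Among the edge sets $\alpha\setminus\beta$, $\beta\setminus\alpha$ and $\alpha\cap\beta$, the largest has size at least $(|\alpha|\vee|\beta|)/2$. The second largest has size at least $(|\alpha|\wedge|\beta|\wedge d(\alpha,\beta))/2$, which is much larger than $u$. Given all other steps, the two loop conditions prescribe the sums of the free steps in these two sets. So both segments are loops with conditional probability at most $C\Gamma(\alpha,\beta)$.

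If the four endpoints are more than $2u$ apart, the two marks and $\F_u$ are independent. We then gain the factor $g_u^2\le C\ell^{-2}$ by (K1). For the other pairs we drop the marks. There are $un^{3+o(1)}$ such pairs, so the first term of $\Gamma$ contributes $un^{-1+o(1)}$. By the count following \eqref{first}, the second term contributes at most
\[
C\sum_\alpha|\alpha|^{-2}\sum_{t>\sqrt n}ut^{-2}=n^{-1/4+o(1)}.\qedhere
\]
\end{proof}

\begin{lem}\label{loops}
Let $\D,\D'$ be regions of admissible segments, possibly on different lines.
\begin{itemize}
\item[(i)] $P(H(\D)\mid\F_u)\le C\ell^{-1}\mu(\D)+Cn^{-1/5}$.
\item[(ii)] If $|\beta|\le|\alpha|/2$ for all $\alpha\in\D$ and $\beta\in\D'$, then
\[
P(H(\D)\cap H(\D')\mid\F_u)\le C\ell^{-2}\mu(\D)\mu(\D')+Cn^{-1/5}.
\]
\item[(iii)] Let $\delta>0$ and $\D\cap\D'=\emptyset$. If, for some $m$, all segments of $\D\cup\D'$ have length at least $\delta m$ and lie within distance $m/\delta$ of $o$, then
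\[
P(H(\D)\cap H(\D')\mid\F_u)\le C_\delta\ell^{-2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\omega$ be the two-sided walk on the line of $\D$. Mark $[j,k]$ by the event that
\[
\omega(k+t)-\omega(k)\ne\omega(j+s)-\omega(j)\quad(0<t\le u,\ |s|\le u),\qquad \omega(j+s)\ne\omega(j)\quad(0<s\le u).
\]
This event has probability $g_u$. On $H(\D)$, choose the loop $\alpha=[j,k]\in\D$ with the largest $k$, and then the largest $j$. Either $\alpha\in\partial_{\sqrt n}\D$, or $\hat\alpha$ occurs. By \eqref{first}, $\partial_{\sqrt n}\D$ contains a loop with conditional probability at most $n^{-1/2+o(1)}$. For the other $\alpha$, we have $P(\hat\alpha\mid\F_u)\le Cg_u|\alpha|^{-2}$. This proves (i).

For (ii) and (iii), discard both boundary layers and apply Lemma \ref{pairs}. In (ii) we have $d(\alpha,\beta)\ge|\beta|$, so the second term of $\Gamma$ vanishes. In (iii) we have $\mu(\D)\mu(\D')\le C_\delta$. If $t(\alpha)$ is the distance from $\alpha$ to the complement of $\D$, the second term of $\Gamma$ sums to at most
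\[
C_\delta\,m^{-2}\sum_{\alpha\in\D}\log\big(2+m/t(\alpha)\big).
\]
This is bounded, because $\#\{\alpha\in\D:t(\alpha)\le t\}\le C_\delta tm$.
\end{proof}

For dyadic $r$, let $\D_r$ be the set of segments joining time $j$ on leg 2 to time $k$ on leg 1, where
\[
0\le j\le2r,\qquad 1\le k\le2r,\qquad j\vee k>r.
\]
Define $\D'_r$ in the same way with legs $(1,3)$ in place of $(2,1)$. We call these regions \emph{shells}. Distinct shells are disjoint, and each has $\mu\le C$. Put $H_r=H(\D_r)$, $H'_r=H(\D'_r)$ and $h_r=P(H_r)=P(H'_r)$. The event $I_r$ says exactly that $S^2[0,r]\cap S^1[1,r]$ and $S^1[0,r]\cap S^3[1,r]$ are empty. Therefore
\begin{equation}\label{Istep}
I_{2r}=I_r\setminus(H_r\cup H'_r).
\end{equation}
For distinct shells $\D,\D'$ with scales in $[n\ell^{-290},n]$, Lemma \ref{loops} gives
\begin{equation}\label{shells}
P(H(\D)\mid\F_{n^{1/4}})\le C\ell^{-1},\qquad P(H(\D)\cap H(\D')\mid\F_{n^{1/4}})\le C\ell^{-2}.
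\end{equation}
Here (ii) is used when the two scales differ by a factor of at least 8, and (iii) otherwise.

\begin{lem}\label{shell2}
Let $\D$ be $\D_r$ or $\D'_r$, and let $1\le\tau\le r/2$. Let $\D^+$ consist of the segments of $\D$ with both endpoints at distance more than $\tau$ from $o$, and let $\D^-=\D\setminus\D^+$.
\begin{itemize}
\item[(i)] $P(H(\D^+)\mid\F_\tau)\le C/\ell$, $\ \mu(\D^-)\le C\tau/r$, and $P(H(\D^-)\mid\F_\tau)\le C\tau/r$.
\item[(ii)] $E\big(|\bS(2r)|\,;H(\D)\mid\F_{r^{1/4}}\big)\le C\sqrt r/\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Every segment of $\D$ has at least $r/2$ steps independent of $\F_\tau$. The marks of the segments in $\D^+\setminus\partial_{\sqrt r}\D^+$ are also independent of $\F_\tau$. So the proof of Lemma \ref{loops}(i) gives the first bound in (i). The other two follow from $\#\D^-\le C\tau r$ and \eqref{first}.

For (ii), let $u=r^{1/4}$. Loops in $\partial_{\sqrt r}\D$ contribute at most $r^{1/4+o(1)}$, by the Cauchy--Schwarz inequality. Fix any other $\alpha\in\D$. The steps entering $\F_u$ or the mark of $\alpha$ contribute $O(u)$ to $\bS(2r)$. Split the remaining steps into two classes, each containing at least $r/4$ steps of $\alpha$. Let $\Sigma_1,\Sigma_2$ be their contributions to $\bS(2r)$. Applying \eqref{first} to the second class gives $E(|\Sigma_1|;\hat\alpha\mid\F_u)\le C\sqrt r\,g_ur^{-2}$, and likewise for $\Sigma_2$. Now sum over the $O(r^2)$ choices of $\alpha$.
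\end{proof}

Finally, short loops are very unlikely to cover a long interval. Fix $\epsilon=2^{-7}$. For dyadic $x$, let $V_x$ be the event that $[x/2,x]$ or $[-x,-x/2]$ is covered by loops of $S$ of length less than $\epsilon x$. It depends only on the steps in $\pm[x/4,2x]$.

\begin{lem}\label{cover}
$P(V_x)=O((\log x)^{-10})$.
\end{lem}

\begin{proof}
Choose eleven disjoint subintervals of $[x/2,x]$ of length $3\epsilon x$. If $[x/2,x]$ is covered as described, none of these eleven independent pieces of the walk has a cut time in its middle third. Apply (K2), and argue in the same way on the left.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Survival of a single step}

A loop of $S$ is \emph{central} if it contains the step $[0,1]$. For $a\le0<b$, let $X[a,b]$ be the indicator that no central loop is erased in the LLF loop-erasure of $S[a,b]$. Put $X_r=X[-r,r]$ and $x_r=E(X_r)$. By Lemma \ref{greedy} and translation invariance,
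\begin{equation}\label{onepoint}
E(L_n)=\sum_{a=0}^{n-1}E(X[-a,n-a]).
\end{equation}
Note that $H_r$ is the event that some central loop lies in $[-2r,2r]$ but not in $[-r,r]$.

\begin{dfn}
A \emph{chain} is a sequence of loops $\beta_0\prec\beta_1\prec\dots\prec\beta_m$ of $S$, with $m\ge1$, such that consecutive loops overlap and $\beta_0$ is the only central one. It \emph{leaves} $[-r,r]$ if $\beta_m\not\subset[-r,r]$.
\end{dfn}

The loops $\beta_1,\dots,\beta_m$ all lie on one side of $[0,1]$. A chain that leaves $[-r,r]$ covers $[0,r]$ or $[-r,0]$. The next lemma is the only place where the LLF rule is used.

\begin{lem}\label{chain}
Let $[a,b]\supset[-r,r]$.
\begin{itemize}
\item[(i)] If $X[a,b]=1$ and some central loop lies in $[a,b]$ but not in $[-r,r]$, then $[a,b]$ contains a chain that leaves $[-r,r]$.
\item[(ii)] If $X[a,b]\ne X_r$, then one of the following holds.
\begin{itemize}
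\item[(a)] $X[a,b]=0$, and some central loop lies in $[a,b]$ but not in $[-r,r]$.
\item[(b)] $[a,b]$ contains a chain that leaves $[-r,r]$, all of whose loops except the last lie in $[-r,r]$.
\end{itemize}
\end{itemize}
\end{lem}

\begin{proof}
In (i), the central loop $\beta_0$ has length more than $r$ and is not erased. It therefore overlaps an erased loop $\beta_1\succ\beta_0$. This loop is not central and has length more than $r$, so it does not lie in $[-r,r]$.

In (ii), let $\mathcal E$ and $\mathcal E'$ be the erased families of $[-r,r]$ and $[a,b]$. Their union contains exactly one central loop $\beta_0$, and it belongs to $\mathcal E\triangle\mathcal E'$. If $\beta_0\not\subset[-r,r]$, then (a) holds.

Otherwise we build a chain. Suppose $\beta_i\in\mathcal E\triangle\mathcal E'$ lies in $[-r,r]$. By Lemma \ref{greedy}, it overlaps some $\beta_{i+1}\succ\beta_i$ from the family that does not contain $\beta_i$. Because of this overlap, $\beta_{i+1}$ is not in the family that contains $\beta_i$. Thus $\beta_{i+1}\in\mathcal E\triangle\mathcal E'$, and it is not central. The construction must stop, and it stops only at a loop not contained in $[-r,r]$. This gives (b).
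\end{proof}

For dyadic $r$, define
\begin{align*}
A_r&=V_r\cup\{\text{some loop of $S$ of length at least $\epsilon r$ has an endpoint in }[-r,r]\},\\
B_r&=\{[-2r,2r]\text{ contains a chain that leaves }[-r,r]\}.
\end{align*}
Then $B_r\in\F_{2r}$, and Lemma \ref{chain} shows that
\begin{equation}\label{Xstep}
X_{2r}=X_r\one_{H_r^c}\qquad\text{outside }B_r.
\end{equation}
In case (b), every loop of the chain has an endpoint in $[-r,r]$, so $A_r$ occurs. Hence, outside $A_r$ and for all $[a,b]\supset[-r,r]$,
\begin{equation}\label{mono}
0\le X_r-X[a,b]\le\one\{\text{some central loop lies in $[a,b]$ but not in }[-r,r]\}.
\end{equation}

\begin{lem}\label{AB}
$P(A_r\mid\F_{r^{1/4}})\le C\ell^{-1}$ and $P(B_r\mid\F_{r^{1/4}})\le C\ell^{-2}$.
\end{lem}

\begin{proof}
All probabilities here are conditional on $\F_{r^{1/4}}$. Call a segment \emph{long} if its length is at least $\epsilon r$. The long segments with an endpoint in $[-r,r]$ have $\mu\le C$. Those not contained in $[-r\ell^{10},r\ell^{10}]$ have $\mu\le C\ell^{-10}$, and we treat them by \eqref{first}. The first bound then follows from Lemmas \ref{loops}(i) and \ref{cover}.

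For the second bound, we discard the events $V_x$ for dyadic $x\in[r\ell^{-20}/2,r]$. We also discard the event that a long loop has an endpoint within distance $r\ell^{-20}$ of $0$. By Lemma \ref{cover} and \eqref{first}, this costs $O(\ell^{-9})$.

Consider a chain as in $B_r$. We assume that it leaves on the right, the other case being the same. It covers $[r/2,r]$, so it contains a long loop. Let $\beta_i$ be the first one.

\medskip\noindent\textbf{Case 1: $i=0$.} Then $[-2r,2r]$ contains a long central loop $\beta_0$ and a long non-central loop $\beta_1$. By Lemma \ref{loops}(iii), this has probability $O(\ell^{-2})$.

\medskip\noindent\textbf{Case 2: $i\ge1$.} Let $b$ be the right endpoint of the interval $\beta_0\cup\dots\cup\beta_{i-1}$. The left endpoint of $\beta_i$ lies in $[1,b)$, so $b>r\ell^{-20}$. Let $x$ be the largest dyadic number not exceeding $b\wedge r$. Then $b\le2x$.

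The loops $\beta_0,\dots,\beta_{i-1}$ cover $[x/2,x]$, and $V_x$ fails. So the longest of them satisfies $|\beta_{i-1}|\ge\epsilon x$. Take the dyadic $y$ with $y\le|\beta_{i-1}|<2y$. Then $\epsilon r\ell^{-20}/2\le y\le\epsilon r/2$ and $b\le 4y/\epsilon$. Thus both of the following regions contain a loop:
\begin{itemize}
\item the segments in $[-4y/\epsilon,4y/\epsilon]$ with length in $[y,2y)$, which have $\mu\le C$;
\item the long segments in $[-2r,2r]$ with an endpoint in $[-4y/\epsilon,4y/\epsilon]$, which have $\mu\le Cy/r$.
\end{itemize}
These regions are disjoint. Apply Lemma \ref{loops}(ii) if $y\le\epsilon r/4$, and Lemma \ref{loops}(iii) if $y=\epsilon r/2$. The probability is at most $C\ell^{-2}y/r$, and summing over dyadic $y$ completes the proof.
\end{proof}

To keep the factor $x_r$ in the error terms, we dominate $X$ by a variable that depends on very few steps.

\begin{lem}\label{dom}
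Let $s$ be the dyadic number in $[n^{1/20},2n^{1/20})$. There is an $\F_{n^{1/5}}$-measurable indicator $W$ with $E(W)\le x_s+C/\ell$ such that, outside an event of probability $O(n^{-1/20})$, we have $X[a,b]\le W$ for all $[a,b]\supset[-s,s]$.
\end{lem}

\begin{proof}
Define $A^0_s$ like $A_s$, using only loops in $[-s^2,s^2]$. By \eqref{first}, $P(A_s\setminus A_s^0)\le C/s$. Take $W=X_s\vee\one_{A^0_s}$, and use \eqref{mono} and Lemma \ref{AB}.
\end{proof}

\subsection{The recursion}

The next lemma is stated so that it applies both to $X_r$ and to $\one_{I_r}$.

\begin{lem}\label{rec}
Let $r$ be dyadic, and let $w$ be the largest dyadic number not exceeding $r\ell^{-40}$. Let either $K_\rho=H_\rho$ for all $\rho$, or $K_\rho=H_\rho\cup H'_\rho$ for all $\rho$. Let $W$ be an $\F_{r^{1/5}}$-measurable indicator. For dyadic $\rho\in[w,2r]$, let $U_\rho$ be an $\F_\rho$-measurable indicator with $P(U_\rho>W)\le C\ell^{-10}$. Suppose that for each dyadic $\rho\in[w,r]$,
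\[
U_{2\rho}=U_\rho\one_{K_\rho^c}\ \text{ outside an event }\mathcal B_\rho\in\F_{2\rho}\ \text{ with }\ P(\mathcal B_\rho\mid\F_{r^{1/5}})\le C\ell^{-2}.
\]
Then
\[
E(U_{2r})=(1-P(K_r))E(U_r)+O\big(\ell^{-2}E(W)+\ell^{-9}\big).
\]
\end{lem}

\begin{proof}
Replacing $U_\rho$ by $WU_\rho$, we may assume that $U_\rho\le W$. Then
\[
E(U_{2r})=E(U_r;K_r^c)+O(\ell^{-2}E(W)),
\]
so it remains to bound $\Cov(U_r,\one_{K_r})$. Write
\[
U_r=U_w+\sum_{w\le\rho\le r/2}\Delta_\rho,\qquad \Delta_\rho=U_{2\rho}-U_\rho,\qquad |\Delta_\rho|\le W\one_{K_\rho}+W\one_{\mathcal B_\rho},
\]
where the sum is over dyadic $\rho$. The conditional bounds of Section 2 apply with the weight $W$, since $r^{1/5}\le w^{1/4}$. In particular, \eqref{shells} gives
\[
E|\Delta_\rho|\le C\ell^{-1}E(W),\qquad |\Cov(\Delta_\rho,\one_{K_r})|\le C\ell^{-2}E(W).
\]
This settles the three scales $\rho>r/16$. For smaller $\rho$ we need a gain that is summable in $\rho$.

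Let $w\le\rho\le r/16$, $\tau=\sqrt{\rho r}$ and $\delta=(\rho/r)^{1/4}$. Split the shell or shells defining $K_r$ as in Lemma \ref{shell2}. This gives $K_r=K^+\cup K^-$. The event $K^+$ depends only on the positions after time $\tau$, and $P(K^+\mid\F_\tau)\le C/\ell$. Apply the Markov property and the last bound in \eqref{heat} on the time interval $[2\rho,\tau]$, which has length at least $\tau/2$. We obtain
\[
|P(K^+\mid\F_{2\rho})-P(K^+)|\le\frac C\ell\,\Theta,\qquad \Theta=1\wedge\delta\Big(1+\frac{|\bS(2\rho)|}{\sqrt\rho}\Big).
\]
So every bounded $\F_{2\rho}$-measurable $U$ satisfies
\begin{equation}\label{covU}
|\Cov(U,\one_{K_r})|\le C\ell^{-1}E(|U|\Theta)+E(|U|;K^-)+E|U|\,P(K^-).
\end{equation}
For $U=U_w$ and $\rho=w$, the right side is $O(\delta)=O(\ell^{-10})$.

Now take $U=\Delta_\rho$. We have
\begin{align*}
E(W\Theta;K_\rho)&\le C\delta\ell^{-1}E(W)&&\text{by \eqref{shells} and Lemma \ref{shell2}(ii)},\\
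E(W\Theta;\mathcal B_\rho)&\le C\ell^{-2}E(W)&&\text{since }\Theta\le1,\\
E(W;K_\rho\cap K^-)&\le C\delta^2\ell^{-2}E(W)&&\text{by Lemma \ref{loops}(ii)},\\
E(W;\mathcal B_\rho\cap K^-)&\le C\delta^2\ell^{-2}E(W)&&\text{by Lemma \ref{shell2}(i), as }\mathcal B_\rho\in\F_\tau,\\
P(K^-)&\le C\delta^2\ell^{-1}&&\text{by Lemma \ref{loops}(i)}.
\end{align*}
The errors $r^{-1/5}$ have been absorbed, since $\delta\ge c\ell^{-10}$. Hence
\[
|\Cov(\Delta_\rho,\one_{K_r})|\le C(\delta\ell^{-2}+\ell^{-3})E(W).
\]
The numbers $\delta$ form a geometric sequence, and there are $O(\log\ell)$ scales. The sum over $\rho$ is therefore $O(\ell^{-2}E(W))$.
\end{proof}

Apply the lemma with $U_\rho=\one_{I_\rho}$, $W=\one_{I_{r^{1/5}}}$ and $\mathcal B_\rho=\emptyset$. By \eqref{Istep}, \eqref{shells} and (K1),
\begin{equation}\label{grec}
g_{2r}=g_r\big\{1-P(H_r\cup H_r')+O(\ell^{-2})\big\}=g_r\big\{1-2h_r+O(\ell^{-2})\big\},\qquad h_r\le C/\ell.
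\end{equation}

\begin{prop}\label{ratio}
There is $z\in(0,\infty)$ such that $x_r=z\sqrt{g_r}\,\{1+O(1/\log r)\}$ for dyadic $r$.
\end{prop}

\begin{proof}
By \eqref{Xstep} and Lemma \ref{AB}, Lemma \ref{rec} applies with $U_\rho=X_\rho$, $K_\rho=H_\rho$ and $\mathcal B_\rho=B_\rho$. We may take either $W=1$ or the $W$ of Lemma \ref{dom} with $n=r$. Put $z_r=x_r/\sqrt{g_r}$. Then \eqref{grec} and (K1) give
\[
z_{2r}=z_r\{1+O(\ell^{-2})\}+O\big(\ell^{-3/2}E(W)+\ell^{-8}\big).
\]
With $W=1$ the errors are summable over dyadic $r$. Hence $z_r$ is bounded, that is, $x_r\le C\ell^{-1/2}$.

The $W$ of Lemma \ref{dom} therefore has $E(W)\le C\ell^{-1/2}$. Using it, we get $z_{2r}-z_r=O(\ell^{-2})$, and so $z_r=z+O(1/\ell)$ for some $z\ge0$.

If $z$ were zero, we would have $x_r=O(\ell^{-3/2})$. But on $I_r$ there is no central loop in $[-r,r]$, so $x_r\ge g_r\ge c/\ell$. Thus $z>0$.
\end{proof}

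\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{ratio} and Theorem \ref{main2} give, for dyadic $r$,
\begin{equation}\label{xr}
x_r=c_*\Lambda(r)+O((\log r)^{-3/2}),\qquad c_*=z\pi/\sqrt8.
\end{equation}
Let $\ell=\log n$. The terms of \eqref{onepoint} with $a\wedge(n-a)<n\ell^{-10}$ contribute $O(n\ell^{-10})$. For any other $a$, let $\rho$ be the largest dyadic number not exceeding $a\wedge(n-a)$, and put $t_a=1+\log(n/\rho)$.

The region $\D$ of central segments that lie in $[-n,n]$ but not in $[-\rho,\rho]$ has $\mu(\D)\le Ct_a$. By \eqref{mono} and Lemma \ref{dom},
\[
|X[-a,n-a]-X_\rho|\le W(\one_{A_\rho}+\one_{H(\D)})
\]
outside an event of probability $O(n^{-1/20})$. Here $E(W)\le C\ell^{-1/2}$. By Lemmas \ref{AB} and \ref{loops}(i), and then \eqref{xr},
\[
E(X[-a,n-a])=x_\rho+O(t_a\ell^{-3/2})=c_*\Lambda(n)+O(t_a\ell^{-3/2}).
\]
Since $\sum_at_a\le Cn$, the expansion of $E(L_n)$ follows.

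For cut times, replace $X[a,b]$ by the smaller indicator that $[a,b]$ contains no central loop. Then \eqref{onepoint} holds with $\mathcal C_n$ in place of $L_n$. Both \eqref{Xstep} and \eqref{mono} hold with no exceptional event, and $x_r\ge g_r$ still holds. The same proof gives the expansion with a constant $c_{\rm cut}\in(0,c_*]$. In this case $x_r=P(S^1[1,r]\cap S^2[0,r]=\emptyset)$, which is monotone in $r$. So \eqref{xr} extends from dyadic $r$ to all integers.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Let $\gamma$ be the two-sided walk with $\gamma(j)=S^3(j)$ and $\gamma(-j)=S^2(j)$ for $j\ge0$. Define
\[
Z(a,b)=\sum_{j=-a}^bG(\gamma(j)),\qquad \Psi_r=\sum_{|j|\le r}\sum_{k=0}^rp_k(\gamma(j)).
\]
By \eqref{heat}, $0\le Z(r,r)-\Psi_r\le C$. Throughout this section $r$ is dyadic and $\ell=\log r$.

\subsection{The Green's function sum}

We need the exact leading constant of the variance of $\Psi_r$.

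\begin{lem}\label{green}
For every $p\ge2$, we have $\|\Psi_{2r}-\Psi_r\|_p\le C_p$ and $\|\Psi_r-E(\Psi_r)\|_p\le C_p\sqrt\ell$. Moreover,
\[
E(\Psi_r)=\frac8{\pi^2}\,\ell+O(1),\qquad \Var(\Psi_r)=\frac{64}{\pi^4}\,\ell+O(\sqrt\ell).
\]
\end{lem}

\begin{proof}
Let $f(x)=\log(1+|x|^2)$, and let $\Delta$ be the generator of the walk. By Taylor expansion, up to errors $O((1+|x|)^{-3})$,
\[
\Delta f(x)=\frac{\pi^2}4G(x),\qquad \Var\big(f(x+S(1))\big)=2\Delta f(x).
\]
The variable $\mathcal R=\sum_{j\ge0}(1+|S(j)|)^{-3}$ has a mean that is bounded uniformly in the starting point. By the Markov property it has all moments. For the martingale $M_t=f(S(t))-\sum_{j<t}\Delta f(S(j))$, we obtain
\begin{equation}\label{mart}
\sum_{j<t}G(S(j))=\frac4{\pi^2}\big(f(S(t))-M_t\big)+O(\mathcal R).
\end{equation}
Also $\|f(S(t))-\log t\|_p\le C_p$, by \eqref{heat} and the moment bounds for $S(t)$. Consequently
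\[
E(M_t^2)=2E(f(S(t)))+O(1)=2\log t+O(1).
\]

For $1\le s<t$, put $U=\sum_{s\le j<t}G(S(j))$. Since $|M_{j+1}-M_j|^2\le CG(S(j))$, Burkholder's inequality gives $\|M_t-M_s\|_p\le C_p\|U\|_p^{1/2}$. Inserting this in \eqref{mart} yields $\|U\|_p\le C_p(1+\log(t/s))$. This proves the first assertion, and also that $\|M_r\|_p\le C_p\sqrt\ell$.

Finally, apply \eqref{mart} to the two halves of $\gamma$. Up to a term bounded in every $L^p$,
\[
\Psi_r=\frac8{\pi^2}\,\ell-\frac4{\pi^2}(M_r+M'_r),
\]
where $M$ and $M'$ now denote two independent copies of the martingale. The other assertions follow.
\end{proof}

The next lemma is a fixed-time form of Lawler's identity, with the precision we require.

\begin{lem}\label{ident}
We have $E(\Psi_r;I_r)=1+O(1/\ell)$. For $r\le n\le2r$, we also have $E(\cp(S[0,n]))=n\{g_r+O(\ell^{-2})\}$.
\end{lem}

\begin{proof}
Let $I(a,b)=\{S^1[1,\infty)\cap\gamma[-a,b]=\emptyset,\ 0\notin\gamma[1,b]\}$. For $0\le a\le n$, let $e_a$ be zero if $S(a)\in S[a+1,n]$. Otherwise let $e_a$ be the probability that a fresh walk from $S(a)$ never returns to the set $S[0,n]$. By definition, $\cp(S[0,n])=\sum_ae_a$. The last-exit decomposition gives $\sum_aG(S(m)-S(a))e_a=1$ for each $0\le m\le n$. Summing over $m$ and taking expectations,
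\begin{equation}\label{exactid}
n+1=\sum_{a+b=n}E(Z(a,b);I(a,b)),\qquad E(\cp(S[0,n]))=\sum_{a+b=n}P(I(a,b)).
\end{equation}

Let $\rho\in[r\ell^{-10}/2,r]$ be dyadic, let $\rho\le a,b\le2r$, and put $t=1+\log(r/\rho)$ and $u=r^{1/4}$. Then $I(a,b)\subset I_\rho\subset I_u$. On $I_\rho\setminus I(a,b)$ we have $\gamma(j)=S^1(k)$ for some $|j|\le2r$ and $k\ge0$ with $|j|\vee k>\rho$. These segments have $\mu\le Ct$. Apply Lemma \ref{loops}(i) to those with $k\le r\ell^{10}$, and \eqref{first} to the rest. With (K1), this gives
\[
P(I_\rho\setminus I(a,b))\le Ct\ell^{-2}.
\]
Lemma \ref{green} and H\"older's inequality then yield
\[
E(\Psi_\rho;I_\rho\setminus I(a,b))\le C\ell\cdot t\ell^{-2}+C\ell^{1/2}(t\ell^{-2})^{3/4}\le Ct/\ell.
\]
For $|j|>\rho$ we have $E(G(\gamma(j))\mid\F_u)\le C/|j|$, so $E(Z(a,b)-\Psi_\rho;I_u)\le Ct/\ell$. Therefore
\[
E(Z(a,b);I(a,b))=E(\Psi_\rho;I_\rho)+O(t/\ell),\qquad P(I(a,b))=g_\rho+O(t\ell^{-2}).
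\]
Apply this also with $a=b=r$, once with the given $\rho$ and once with $\rho=r$. It follows that $\rho$ may be replaced by $r$ in the two main terms.

In \eqref{exactid}, the terms with $a\wedge b<r\ell^{-10}$ contribute $O(r\ell^{-9})$. For the others, take $\rho$ to be the largest dyadic number not exceeding $a\wedge b$. The corresponding values of $t$ sum to $O(r)$, and both assertions follow.
\end{proof}

\subsection{The hitting probability given $\gamma$}

\begin{lem}\label{quenched}
Let $\chi=\one_{H_r\cup H'_r}$ and $\psi=\Psi_{2r}-\Psi_r$. Then
\[
E\big|E(\chi\mid\gamma)-g_r\psi\big|\le C\ell^{-2}\log\ell.
\]
\end{lem}

\begin{proof}
Let $Q$ be the set of pairs $(j,k)$ with $|j|\le2r$, $0\le k\le2r$ and $|j|\vee k>r$. Then $\psi=\sum_Qp_k(\gamma(j))$. Let $\tau$ and $v$ be the largest dyadic numbers not exceeding $r\ell^{-10}$ and $r\ell^{-50}$, respectively. Let $Q^\circ$ consist of the pairs in $Q$ with $|j|>\tau$ and $k>\tau$. Let $\xi(j,k)$ be the indicator of
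\[
\gamma(j)=S^1(k),\qquad S^1[k+1,k+v]\cap\gamma[j-v,j+v]=\emptyset,\qquad \gamma(j)\notin\gamma[j+1,j+v],
\]
and put $N=\sum_{Q^\circ}\xi(j,k)$.

We first compare $N$ with $\chi$. Clearly $N\ge1$ implies $\chi=1$. Suppose $\chi=1$ and $N=0$, and take the intersection in $Q$ with the largest $k$ and then the largest $j$. It lies outside $Q^\circ$, or within distance $2v$ of the complement of $Q$. There are $O(r\tau)$ such pairs, so $P(\chi=1,N=0)\le C\tau/r$ by \eqref{first}.

Two distinct pairs with $\xi=1$ differ by more than $v$ in some coordinate. Their segments are thus at distance more than $v$. Replacing $v$ by $r^{1/4}$ in the definition of $\xi$ increases $\xi$ and turns it into the indicator of a marked loop. Lemma \ref{pairs} gives $E(N(N-1))\le C\ell^{-2}\log(r/v)$. Hence
\begin{equation}\label{Nchi}
E|N-\chi|\le P(\chi=1,N=0)+E(N(N-1))\le C\ell^{-2}\log\ell.
\end{equation}

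Next, the Markov property of $S^1$ gives
\[
E(N\mid\gamma)=\sum_jP_j(\gamma(j))\,\eta_j,\qquad P_j=\sum_{k:(j,k)\in Q^\circ}p_k.
\]
Here $\eta_j\in[0,1]$ is the conditional probability, given $\gamma$, that a fresh walk from $\gamma(j)$ avoids $\gamma[j-v,j+v]$ at times $1,\dots,v$ and that $\gamma(j)\notin\gamma[j+1,j+v]$. It depends only on the steps of $\gamma$ in $[j-v,j+v]$, and it has mean $g_v$. By \eqref{heat}, $P_j\le C/\tau$, and $|P_j(x)-P_j(y)|\le C|x-y|\tau^{-3/2}$ for $x,y$ of the same parity.

In the sum $\sum_{j>\tau}P_j(\gamma(j))(\eta_j-g_v)$, replace $\gamma(j)$ by $\gamma(j-v)$. Since $v$ is even, the cost in $L^1$ is at most $Cr\sqrt v\,\tau^{-3/2}=O(\ell^{-10})$. After the replacement, two terms whose indices differ by at least $2v$ are orthogonal. The new sum therefore has second moment at most $Crv\tau^{-2}=O(\ell^{-30})$. For $j<-\tau$, use $\gamma(j+v)$ in the same way.

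The pairs in $Q\setminus Q^\circ$ contribute $O(\tau/r)$ to $E(\psi)$. Altogether,
\[
E|E(N\mid\gamma)-g_v\psi|\le C\ell^{-10}.
\]
Finally, $g_v-g_r=O(\ell^{-2}\log\ell)$ by \eqref{grec}, and $E(\psi)\le C$. Combining these bounds with \eqref{Nchi} proves the lemma.
\end{proof}

\subsection{The bias caused by non-intersection}

We now index the scales by $i$, where $r=2^i$, and write
\begin{gather*}
\one_i=\one_{I_r},\qquad \theta_i=g_r,\qquad \chi_i=\one_{H_r\cup H'_r},\qquad \kappa_i=E(\chi_i),\\
Y_i=\Psi_r-E(\Psi_r),\qquad \zeta_i=Y_{i+1}-Y_i,\qquad \sigma_i^2=E(Y_i^2),\\
y_i=E(\one_iY_i),\qquad \nu_i=y_i/\theta_i.
\end{gather*}
Thus $\nu_i=E(\Psi_r\mid I_r)-E(\Psi_r)$ is the bias we want.

The notation $\tO(i^{-a})$ means $O(i^{-a+\delta})$ for every $\delta>0$. By Lemma \ref{green} and H\"older's inequality, if $P(A)=\tO(i^{-a})$ and $k\le i$, then
\begin{equation}\label{holder}
E(|\zeta_k|;A)=\tO(i^{-a}),\qquad E(|Y_k|;A)=\tO(i^{1/2-a}).
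\end{equation}
In particular, $y_i=\tO(i^{-1/2})$ and $\nu_i=\tO(i^{1/2})$.

Put $J=\lceil100\log_2i\rceil$. Scales that are $J$ apart are almost independent, in the following sense.

\begin{lem}\label{mix}
Let $m+J\le k,l\le i$. Let $U$ be $\F_{2^m}$-measurable, and let $F$ be one of $\chi_k$, $\zeta_l$, $\chi_k\zeta_l$. Then $|\Cov(U,F)|\le Ci^{-12}\|U\|_4$.
\end{lem}

\begin{proof}
Put $s=2^m$ and $t=2^{m+\lceil J/2\rceil}$. Define $F'$ by omitting from $\chi_k$ the segments with an endpoint within distance $t$ of $o$, and from $\zeta_l$ the terms with $|j|\le t$. By Lemma \ref{shell2}(i), $\chi_k$ changes with probability $O(2^{-J/2})$. By \eqref{heat}, $\zeta_l$ changes by $O(2^{-J/2})$ uniformly. So $\|F-F'\|_{4/3}\le C2^{-J/4}$ and $\|F'\|_4\le C$.

The variable $F'$ depends only on the positions from time $t$ on. By \eqref{heat}, the joint law of these positions and the first $s$ steps is within total variation distance $\delta\le C\sqrt{s/t}$ of the product law. We can therefore construct a copy $F''$ of $F'$, independent of $U$, with $P(F'\ne F'')\le\delta$. Then
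\[
|\Cov(U,F')|=|E(U(F'-F''))|\le2\|U\|_4\|F'\|_4\,\delta^{1/2}\le C2^{-J/8}\|U\|_4.\qedhere
\]
\end{proof}

\begin{lem}\label{bias}
We have $\sigma_{i+1}^2-\sigma_i^2=\tO(1)$ and
\[
\nu_{i+1}-\nu_i=-\theta_i(\sigma_{i+1}^2-\sigma_i^2)+\tO(i^{-3/2}).
\]
\end{lem}

\begin{proof}
Lemma \ref{mix} gives $E(Y_{i-J}\zeta_i)=O(i^{-11})$. Hence
\begin{equation}\label{dsigma}
\sigma_{i+1}^2-\sigma_i^2=E(\zeta_i^2)+2\sum_{k=i-J}^{i-1}E(\zeta_k\zeta_i)+O(i^{-11})=\tO(1).
\end{equation}

By \eqref{Istep}, $\one_{k+1}=\one_k(1-\chi_k)$. For distinct $k,l\in[i-2J,i]$, conditioning on $\F_{r^{1/4}}$ and using \eqref{shells} and (K1) gives $E(\one_{i-2J}\chi_k\chi_l)\le Ci^{-3}$. Therefore
\begin{equation}\label{three}
E\big((\one_m-\one_k)\chi_k\big)=\tO(i^{-3})\qquad\text{for }i-2J\le m\le k\le i.
\end{equation}
Also $\theta_k=\theta_i+\tO(i^{-2})$ for $k\in[i-2J,i]$, by \eqref{grec}.

Let $k,l\in[i-J,i]$. The difference estimated in Lemma \ref{quenched} is bounded in every $L^p$, and $\zeta_l$ is a centred function of $\gamma$. By interpolation and H\"older's inequality, that lemma gives
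\[
E(\chi_k\zeta_l)=\theta_kE(\zeta_k\zeta_l)+\tO(i^{-2}).
\]
Using \eqref{three}, \eqref{holder} and Lemma \ref{mix}, we deduce that
\begin{equation}\label{key}
E(\one_k\chi_k\zeta_l)=\theta_{i-2J}E(\chi_k\zeta_l)+\tO(i^{-3})=\theta_i^2E(\zeta_k\zeta_l)+\tO(i^{-3}).
\end{equation}

We now evaluate the three terms of the identity
\[
y_{i+1}-y_i=E(\one_i\zeta_i)-\sum_{l=i-J}^iE(\one_i\chi_i\zeta_l)-E(\one_i\chi_iY_{i-J}).
\]
For the first, write $\one_i=\one_{i-J}-\sum_{k=i-J}^{i-1}\one_k\chi_k$. Lemma \ref{mix} gives $E(\one_{i-J}\zeta_i)=O(i^{-12})$. By \eqref{key} and \eqref{dsigma}, the first two terms together equal
\[
-\theta_i^2\Big\{\sum_{k=i-J}^{i-1}E(\zeta_k\zeta_i)+\sum_{l=i-J}^iE(\zeta_i\zeta_l)\Big\}+\tO(i^{-3})=-\theta_i^2(\sigma_{i+1}^2-\sigma_i^2)+\tO(i^{-3}).
\]
For the third, \eqref{three}, \eqref{holder} and Lemma \ref{mix} give
\[
E(\one_i\chi_iY_{i-J})=E(\one_{i-J}Y_{i-J}\chi_i)+\tO(i^{-5/2})=\kappa_iy_{i-J}+\tO(i^{-5/2}).
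\]
Since $\kappa_i=O(1/i)$, these estimates show that $y_{i+1}-y_i=\tO(i^{-3/2})$ for all large $i$. Hence $y_{i-J}=y_i+\tO(i^{-3/2})$, and
\[
y_{i+1}=(1-\kappa_i)y_i-\theta_i^2(\sigma_{i+1}^2-\sigma_i^2)+\tO(i^{-5/2}).
\]
By \eqref{grec}, $\theta_{i+1}=\theta_i\{1-\kappa_i+O(i^{-2})\}$. Divide the two relations and use $\nu_i=\tO(i^{1/2})$ to obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{ident} says that $\theta_i(E(\Psi_r)+\nu_i)=1+O(1/i)$. By (K1) and Lemma \ref{green},
\begin{equation}\label{inv}
\frac1{\theta_i}=\frac{8\log2}{\pi^2}\,i+\nu_i+O(1).
\end{equation}
The bound $\nu_i=\tO(i^{1/2})$ already gives $\theta_i=\pi^2/(8i\log2)+\tO(i^{-3/2})$. Lemma \ref{bias} then becomes
\[
\nu_{i+1}-\nu_i=-\frac{\pi^2}{8\log2}\cdot\frac{\sigma_{i+1}^2-\sigma_i^2}{i}+\tO(i^{-3/2}).
\]
By Lemma \ref{green}, $\sigma_i^2=64\pi^{-4}(\log2)\,i+O(\sqrt i)$. Summation by parts yields
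\[
\nu_i=-\frac{\pi^2}{8\log2}\cdot\frac{64\log2}{\pi^4}\,\log i+O(1)=-\frac8{\pi^2}\log i+O(1).
\]
Inserting this in \eqref{inv}, we obtain
\[
\frac1{g_n}=\frac8{\pi^2}(\log n-\log\log n)+O(1)
\]
for dyadic $n$. Since $g_n$ is monotone, this holds for all $n$, and it is the required expansion. The statement about capacity follows from Lemma \ref{ident}.
\end{proof}

\end{document}
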